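\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{10mm}
{\LARGE\bf
Constraints on gauge-Higgs unification models \\[0.3cm]
from the Kaluza-Klein gluon tower at the LHC}
\vspace*{20mm}

\begin{abstract}
We constrain five-dimensional gauge-Higgs unification models through
the interference of the whole Kaluza-Klein gluon tower with QCD in quark-quark scattering.
The small Yukawa coupling of a light bulk quark separates its two chiralities in the extra dimension,
and we prove that this gives lower bounds on the effect of the tower.
For any bulk mass profile of definite sign in flat space,
the chirality-averaged coupling of the first Kaluza-Klein gluon is at least $2/\pi$ of its maximal value
in the limit of small Yukawa coupling, and this constant is optimal.
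We also bound the four-quark interaction from below for an arbitrary warp factor.
We then reinterpret at leading order the 2026 CMS limit on quark contact interactions.
In the flat benchmark model of Kitazawa and Sakai, whose projected reach was 7.4 TeV,
the first Kaluza-Klein gluon must be heavier than about 10 TeV, without any input on parton distributions.
The limit rises to about 14 TeV when $ud$ scattering is included.
In the warped GUT-inspired SO$(5)\times$U$(1)\times$SU$(3)$ model
we find $m_{\rm KK}\gtrsim31$ TeV and $\theta_H\lesssim0.037$,
compared with the published limits $m_{\rm KK}>13$ TeV and $\theta_H<0.10$.
\end{abstract}
\end{center}
\end{titlepage}

\section{Introduction}

In gauge-Higgs unification (GHU) the Higgs doublet is an extra-dimensional component of a gauge field,
and gauge invariance protects its mass \cite{Manton,Hosotani,HIL}.
The Yukawa interaction is then part of the gauge interaction.
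A light quark can be obtained with a bulk mass
which pushes its left-handed and right-handed components to different places in the extra dimension \cite{BN}.
If color is also gauged in the bulk,
the same wave functions determine the couplings of the quark to the Kaluza-Klein (KK) gluons.

Kitazawa and Sakai \cite{KS} studied the first KK gluon of a flat benchmark model as a dijet resonance.
They found a $5\sigma$ reach of 6.2 to 7.4 TeV with 100 fb$^{-1}$ at $\sqrt s=14$ TeV.
Other bulk mass profiles were described by a coupling $f\sqrt2g_s$ with a free parameter $0<f<1$,
so that the signal had no lower bound.
Resonance searches have since excluded the similar axigluon below 6.6 TeV \cite{CMSres}.
For the warped GUT-inspired model \cite{GUTinspired},
the strongest collider limit known to us comes from Drell-Yan processes.
It is $m_{\rm KK}>13$ TeV for the KK scale and $\theta_H<0.10$ for the Aharonov-Bohm phase,
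with a projected reach of 22 TeV at the High Luminosity LHC \cite{Funatsu}.
The range from 13 to 20 TeV has therefore been studied as viable \cite{Wmass}.
Meson mixing gives further bounds, which depend on the flavor structure \cite{Adachi}.

The use of virtual KK gluons in jet production is not new \cite{Dicus,Cheung,Djouadi}.
General four-quark operators in dijet angular distributions were analyzed in \cite{DPS},
and it was argued in \cite{Alioli} that such effects will surpass resonance searches for color-octet vectors.
Closed formulae for sums over KK gauge bosons in a general metric are also known \cite{Cabrer}.
We combine these tools with a property specific to GHU:
the product of the left-handed and right-handed densities of a bulk quark is a constant,
fixed by its Yukawa coupling.
This gives lower bounds on the KK gluon couplings which hold for whole classes of profiles and geometries.
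Together with the recent CMS measurement \cite{CMS}, it also gives mass limits beyond the projections quoted above.

The results are of two kinds.
The inequalities for the couplings are proved at tree level.
The mass limits are a leading-order reinterpretation of a published limit, under approximations which we state.
They are not a new fit to the data, and every number is evaluated from the formulae in the text.

Section \ref{sec:model} sets up the models and sums the KK gluon tower.
Section \ref{sec:result} derives the dijet signal and the limit on the benchmark model,
and then treats general bulk masses and warped space.
Section \ref{sec:summary} is a summary.

\section{The Kaluza-Klein gluon tower in gauge-Higgs unification models}
\label{sec:model}

We write the metric on the fundamental interval of $S^1/{\bf Z}_2$ as
\begin{equation}
 ds^2=\Omega(z)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),\qquad 0\le z\le L,
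\end{equation}
and define the KK scale by $m_{\rm KK}=\pi/L$.
After a rescaling of the fermion, the relevant action is
\begin{equation}
 S=\int d^4x\,dz\left[-\frac{\Omega}{4}G^a_{MN}G^{aMN}-\frac{\Omega}{4}F^a_{MN}F^{aMN}
 +\bar\Psi i\Gamma^MD_M\Psi-M(z)\bar\Psi\Psi\right].
\end{equation}
Here $G$ and $F$ are the color and electroweak field strengths, indices are contracted with the flat metric,
and $M(z)$ is the ${\bf Z}_2$-odd bulk mass multiplied by $\Omega$.
As in \cite{BN,KS}, both chiralities of the up quark are zero modes of one multiplet $\Psi$,
and there are no boundary kinetic terms.
Unless stated otherwise we follow \cite{KS} in giving the down quark the same wave functions.

Let $\xi=z/L$ and $w=\Omega/\int_0^1\Omega\,d\xi$.
A prime denotes $d/d\xi$, and integrals over $\xi$ run from 0 to 1.
The gluon mode functions satisfy
\begin{equation}
 -(w\psi_n')'=(m_nL)^2w\psi_n,\qquad \psi_n'(0)=\psi_n'(1)=0,\qquad
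 \int w\psi_n\psi_m\,d\xi=\delta_{nm},
 \label{eq:modes}
\end{equation}
with $\psi_0=1$.
The squared wave functions of the quark, normalized to unit integral, are
\begin{equation}
 \rho_{L,R}(\xi)\propto\exp\left(\mp2\int_0^{\xi L}M\,dz\right),
 \qquad\mbox{so that}\qquad
 \rho_L\,\rho_R=\varepsilon^2
 \label{eq:product}
\end{equation}
with a constant $0<\varepsilon\le1$.
The normalized Higgs wave function is $w^{-1}(\int d\xi/w)^{-1/2}$.
The Yukawa coupling in units of the weak gauge coupling, without its group-theory factor, is therefore
\begin{equation}
 Y=\varepsilon\left(\int\frac{d\xi}{w}\right)^{1/2}\ge\varepsilon ,
 \label{eq:yukawa}
\end{equation}
where we used the Cauchy-Schwarz inequality and $\int w\,d\xi=1$.
One has $Y\simeq m_q/m_W$ for an SU$(3)$ triplet and $Y\simeq\sqrt2\,m_q/m_W$ for an SO$(5)$ spinor.
Thus $\varepsilon$ is tiny for the up quark in every geometry.

The $n$-th KK gluon couples to chirality $a=L,R$ with strength $g_s\kappa_a^{(n)}$, where
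\begin{equation}
 \kappa_a^{(n)}=\int\rho_a\psi_n\,d\xi .
\end{equation}
These are the expansion coefficients of $\rho_a/w$ in the basis $\psi_n$.
Parseval's identity gives $\sum_{n\ge0}\kappa_L^{(n)}\kappa_R^{(n)}=\int\rho_L\rho_R\,d\xi/w$, that is,
\begin{equation}
 \sum_{n\ge1}\kappa_L^{(n)}\kappa_R^{(n)}=-(1-Y^2).
 \label{eq:sumrule}
\end{equation}
No choice of $M(z)$ or $\Omega(z)$ can decouple the whole tower from a light quark.
(Different sum rules, over fermion KK modes, were found in \cite{sumrules}.)

Exchange of the tower at spacelike momentum transfer $Q^2$ is described by
\begin{equation}
 G_{ab}(Q^2)=\sum_{n\ge1}\frac{\kappa_a^{(n)}\kappa_b^{(n)}}{Q^2+m_n^2},
 \qquad G_{ab}(0)\equiv L^2C_{ab}.
\end{equation}
We recall how the sum at $Q^2=0$ is performed \cite{Cabrer}.
Define
\begin{equation}
 F_a(\xi)=\int_0^\xi\rho_a,\qquad F_0(\xi)=\int_0^\xi w,\qquad h_a=F_a-F_0 .
\end{equation}
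By Eq.(\ref{eq:modes}), the function $\phi_b=\sum_{n\ge1}\kappa_b^{(n)}\psi_n/(m_nL)^2$
obeys $-(w\phi_b')'=\rho_b-w$, and hence $w\phi_b'=-h_b$.
Since $C_{ab}=\int(\rho_a-w)\phi_b\,d\xi$ and $h_a$ vanishes at both ends, partial integration gives
\begin{equation}
 C_{ab}=\int\frac{h_ah_b}{w}\,d\xi .
 \label{eq:C}
\end{equation}

We will see that dijets measure the combination
\begin{equation}
 K(Q^2)\equiv G_{LL}+G_{RR}+\frac34G_{LR}
 =\sum_{n\ge1}\frac{11\,(\kappa_L^{(n)}+\kappa_R^{(n)})^2+5\,(\kappa_L^{(n)}-\kappa_R^{(n)})^2}{16\,(Q^2+m_n^2)} .
 \label{eq:K}
\end{equation}
Every term is non-negative, so different modes cannot cancel.
With $\hat K\equiv K(0)/L^2$ it follows that
\begin{equation}
 K(Q^2)\ge\frac{L^2\hat K}{1+Q^2/m_1^2}.
 \label{eq:formfactor}
\end{equation}

The benchmark model of \cite{KS} has $w=1$, constant $M$ and $m_n=n\,m_{\rm KK}$.
The light quark masses require $\beta\equiv2ML\simeq28$.
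Neglecting $e^{-\beta}$, we have $h_L=1-\xi-e^{-\beta\xi}$ and $h_R(\xi)=-h_L(1-\xi)$, and Eq.(\ref{eq:C}) gives
\begin{equation}
 C_{LL}=C_{RR}=\frac13-\frac{3}{2\beta}+\frac{2}{\beta^2}=0.282,\qquad
 C_{LR}=-\frac16+\frac{2}{\beta^2}=-0.164,
 \label{eq:benchC}
\end{equation}
\begin{equation}
 \hat K=\frac{13}{24}-\frac3\beta+\frac{11}{2\beta^2}=0.442 .
 \label{eq:benchK}
\end{equation}
The individual couplings are
$\kappa_L^{(n)}=(-1)^n\kappa_R^{(n)}=\sqrt2\,\beta^2/(\beta^2+n^2\pi^2)$.
The first mode, which is the one kept in \cite{KS}, contributes only 0.247 to $\hat K$.
The first four modes contribute 0.420, so the result is insensitive to a cutoff on the tower.

\section{Search for the KK gluon tower in dijet angular distribution}
\label{sec:result}

At large dijet mass $M_{jj}=\sqrt{\hat s}$ the signal comes from valence quark scattering.
Antiquark initial states are suppressed to the level of a few percent \cite{DPS}, and we neglect them.
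Only spacelike propagators then occur, and the widths of the KK gluons play no role.
Let $T=-\hat t$, $U=-\hat u$ and $D_{ab}(T)=1/T+G_{ab}(T)$.
The squared amplitudes, averaged over spin and color, are
\begin{align}
 \overline{|{\cal M}_{uu}|^2}&=\frac49g_s^4\Big\{\frac{\hat s^2}{2}\sum_{a=L,R}
 \Big[D_{aa}(T)^2+D_{aa}(U)^2-\frac23D_{aa}(T)D_{aa}(U)\Big]\nonumber\\
 &\hspace{22mm}+U^2D_{LR}(T)^2+T^2D_{LR}(U)^2\Big\},
 \label{eq:uu}\\
 \overline{|{\cal M}_{ud}|^2}&=\frac49g_s^4\Big\{\frac{\hat s^2}{2}\sum_{a=L,R}D_{aa}(T)^2+U^2D_{LR}(T)^2\Big\}.
 \label{eq:ud}
\end{align}
The process $dd\to dd$ is the same as $uu\to uu$.
For constant $G_{ab}$ these formulae reduce to the contact-interaction results of \cite{DPS,Alioli}.
Neutral electroweak KK bosons add to the equal-chirality $uu$ amplitudes with the same sign as the KK gluons,
and they do not interfere with QCD for opposite chiralities.
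Omitting them therefore underestimates the $uu$ interference.

CMS has measured the normalized distribution in $\chi=e^{|y_1-y_2|}$, where $y_{1,2}$ are the jet rapidities,
for $1<\chi<16$ and $M_{jj}>2.4$ TeV with 138 fb$^{-1}$ at $\sqrt s=13$ TeV \cite{CMS}.
For the color-singlet interaction with constructive interference the result is
\begin{equation}
 {\cal L}=-\frac{2\pi}{\Lambda^2}(\bar q_L\gamma^\mu q_L)(\bar q_L\gamma_\mu q_L),
 \qquad \Lambda>37\ {\rm TeV}\quad(95\%\ {\rm CL}).
 \label{eq:CMS}
\end{equation}
We call this interaction the template.
A constant $G_{LL}$ corresponds to ${\cal L}=-\frac12g_s^2G_{LL}(\bar q_L\gamma^\mu T^aq_L)^2$,
and for a single flavor the Fierz identity gives
$(\bar u_L\gamma^\mu T^au_L)^2=\frac13(\bar u_L\gamma^\mu u_L)^2$.
In $uu$ and $dd$ scattering the template is therefore exactly Eq.(\ref{eq:uu}) with
\begin{equation}
 G_{LL}=\frac{3}{\alpha_s\Lambda^2},\qquad G_{RR}=G_{LR}=0 .
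 \label{eq:template}
\end{equation}
In $ud$ scattering the template does not interfere with QCD, while the tower does.
The $uu$ and $dd$ luminosities are common to the two signals,
so we can compare them without knowing the parton distributions.

We next compare the angular shapes.
Put $T=\hat s/(1+\chi)$, $U=\hat s\chi/(1+\chi)$ and
\begin{equation}
 \eta=\frac{\chi}{(1+\chi)^2},\qquad x_n=\frac{\hat s}{m_n^2}.
\end{equation}
Using $d\hat\sigma/d\chi=\overline{|{\cal M}_{uu}|^2}/[16\pi\hat s(1+\chi)^2]$,
the interference with QCD in Eq.(\ref{eq:uu}) becomes
\begin{equation}
 \frac{d\Delta\hat\sigma_{uu}}{d\chi}=\frac{8\pi\alpha_s^2}{27}\,\frac1\chi
 \sum_{n\ge1}\frac{N_n(\eta)}{m_n^2\,(1+x_n+x_n^2\eta)},
 \label{eq:interference}
\end{equation}
\begin{equation}
 N_n=\left(\kappa_L^{(n)2}+\kappa_R^{(n)2}\right)\left[1+x_n\left(\tfrac32-4\eta\right)\right]
 +3\kappa_L^{(n)}\kappa_R^{(n)}\left[1-3\eta+x_n(1-4\eta+2\eta^2)\right].
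\end{equation}
For the template the sum is replaced by the constant $3/(\alpha_s\Lambda^2)$.
For central scattering, $\eta=1/4$, the sum is exactly $K(\hat s/2)$.

This central value is also close to what a fit of the shape measures.
To first order in the signal, a fit in one mass bin determines $\int_1^{16}\omega(\chi)\,d\Delta\hat\sigma$
with some weight $\omega$.
The QCD distribution is nearly flat in $\chi$ and its normalization is free, so we take $\int_1^{16}\omega\,d\chi=0$.
A signal $\varphi(\chi)/\chi$ is then fitted as the template $1/\chi$ with coefficient
\begin{equation}
 \langle\varphi\rangle=\int_1^{16}\omega\,\frac{\varphi}{\chi}\,d\chi\Big/\int_1^{16}\omega\,\frac{1}{\chi}\,d\chi .
\end{equation}
For the statistically optimal weight $\omega=1/\chi-(\ln16)/15$, elementary integrals give
\begin{equation}
 \langle\eta\rangle=\frac{\ln\frac{32}{17}-\frac{15}{34}\left(1+\frac{\ln16}{15}\right)}
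 {\frac{15}{16}-\frac{(\ln16)^2}{15}}=0.258,\qquad \langle\eta^2\rangle=0.062 .
\end{equation}
These are very close to $1/4$ and $1/16$.
Near the limits found below we have $x_n\le1/2$.
In this range $\langle N_n\rangle$ differs from $N_n(1/4)$ by about 6\% at most,
as one checks for purely vector and purely axial couplings, which are the extreme cases.
The denominator in Eq.(\ref{eq:interference}) stays within 4\% of its central value.
We therefore set $\eta=1/4$.

The same substitution in Eq.(\ref{eq:ud}), summed over $T\leftrightarrow U$, replaces $K$ by
\begin{equation}
 K_{ud}=\frac32(G_{LL}+G_{RR})+\frac34G_{LR},
\end{equation}
which is again a sum of non-negative terms and obeys the analogue of Eq.(\ref{eq:formfactor}).
Let $r$ be the ratio of the $ud$ luminosity to the sum of the $uu$ and $dd$ luminosities.
The limit (\ref{eq:CMS}) then reads
\begin{equation}
 K(Q^2)+rK_{ud}(Q^2)<\frac{3}{\alpha_s\Lambda^2},\qquad Q^2=\frac{M_{jj}^2}{2}.
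 \label{eq:condition}
\end{equation}

We make three conservative choices in evaluating this condition.
First, we use $\alpha_s=0.065$, the value at 37 TeV; any lower scale would give a stronger limit.
Second, we evaluate the propagators at $M_{jj}=7$ TeV,
although only 50 of the $1.7\times10^6$ events in \cite{CMS} lie above this mass.
Third, our main results use $r=0$, which discards a positive contribution.
With Eq.(\ref{eq:formfactor}) we obtain
\begin{equation}
 m_{\rm KK}^2>\left[\,292.7\,\big(\hat K+r\hat K_{ud}\big)-24.5\,\frac{m_{\rm KK}^2}{m_1^2}\,\right]{\rm TeV}^2,
 \label{eq:master}
\end{equation}
where $\hat K_{ud}=K_{ud}(0)/L^2$ and the first coefficient is $\pi^2\alpha_s\Lambda^2/3$.

In the benchmark model $m_1=m_{\rm KK}$, $\hat K=0.442$ and $\hat K_{ud}=0.724$, so that
\begin{equation}
 m_1\gtrsim10.2\ {\rm TeV}\quad(r=0),\qquad m_1\gtrsim13.8\ {\rm TeV}\quad(r=0.4).
 \label{eq:benchlimit}
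\end{equation}
The luminosity integrals $Q_{ij}$ in Eq.(19) of \cite{DPS} give $r\simeq0.7$ for $M_{jj}/\sqrt s>0.29$.
We use $r=0.4$ as an illustration, because $d/u$ falls at larger momentum fractions.
The reach in \cite{KS} refers to $5\sigma$, and extrapolating its tables to $2\sigma$ would give about 8 TeV.
Existing data thus go beyond that projection, with no assumption on branching ratios or on the heavy quarks.

We have not reproduced the CMS likelihood with its nuisance parameters,
so we check the dependence on the weight.
Let $\omega$ be any non-increasing, non-constant weight with zero mean.
The function $g=(1+\chi)^{-2}-1/(5\chi)$ has a derivative with the sign of $(1+\chi)^3-10\chi^2$,
so on $[1,16]$ it first falls and then rises.
Its end value $g(16)=-0.0090$ lies below its mean $\bar g=-0.0076$.
Hence $g-\bar g$ changes sign once, from positive to negative, at some $\chi_*$, and
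\begin{equation}
 \int\omega g\,d\chi=\int[\omega-\omega(\chi_*)](g-\bar g)\,d\chi\ge0 .
\end{equation}
This shows $\langle\eta\rangle\ge1/5$.
In the contact limit the coefficient of $G_{LR}$ in $K$ is $3(1-3\langle\eta\rangle)$, which is then at most $6/5$.
Since $C_{LR}<0$, this is the least favorable case.
It gives $\hat K=0.368$, and lowers the two limits in Eq.(\ref{eq:benchlimit}) to 9.1 and 12.8 TeV.

Two further approximations enter.
The terms quadratic in the signal are not matched exactly.
At $\chi=1$, Eq.(\ref{eq:uu}) shows that they are proportional to $G_{LL}^2+G_{RR}^2+\frac34G_{LR}^2$,
where the equivalent template has $K^2$.
By Eq.(\ref{eq:benchC}) the ratio is 0.92, so the mismatch is small.
We also compare the tower with the template at leading order.
QCD corrections to contact terms are 10 to 30\% \cite{DPS,Alioli}, and they are already included in Eq.(\ref{eq:CMS}).
Even an additional 30\% loss of signal would leave 8.1 and 11.2 TeV in Eq.(\ref{eq:benchlimit}).

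We now turn to general bulk masses.
Suppose that $M(z)$ does not change sign inside the interval.
Interchanging the chiralities if necessary, we take $M\ge0$, so that $\rho_L$ decreases and $\rho_R$ increases.
Both densities have unit integral, so they cross at some interior point $\xi_*$.
Equation (\ref{eq:product}) gives $\rho_R\le\varepsilon$ for $\xi<\xi_*$ and $\rho_L\le\varepsilon$ for $\xi>\xi_*$.
Therefore
\begin{equation}
 F_L(\xi_*)-\xi_*\ge(1-\varepsilon)(1-\xi_*),\qquad \xi_*-F_R(\xi_*)\ge(1-\varepsilon)\xi_* .
\end{equation}
The functions $F_L-\xi$ and $\xi-F_R$ are concave and vanish at both ends.
With the triangular function $\Theta(\xi)=\min\{\xi/\xi_*,\,(1-\xi)/(1-\xi_*)\}$ we conclude that
\begin{equation}
 F_L-\xi\ge(1-\varepsilon)(1-\xi_*)\,\Theta,\qquad \xi-F_R\ge(1-\varepsilon)\,\xi_*\Theta .
 \label{eq:triangle}
\end{equation}
Their sum is $F_L-F_R\ge(1-\varepsilon)\Theta$.
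Equations (\ref{eq:C}) and (\ref{eq:K}) give $\hat K\ge\frac5{16}\int(F_L-F_R)^2d\xi/w$.
For any $\xi_*$ we have $\int\Theta^2d\xi=1/3$ and $\int\Theta^2d\xi/w\ge(\int\Theta\,d\xi)^2=1/4$.
We obtain
\begin{equation}
 \hat K\ge\frac{5}{48}(1-\varepsilon)^2\quad\mbox{(flat space)},\qquad
 \hat K\ge\frac{5}{64}(1-\varepsilon)^2\quad\mbox{(any warp factor)}.
 \label{eq:universal}
\end{equation}

The same inequalities control the first mode in flat space.
Define $f^2=(\kappa_L^{(1)2}+\kappa_R^{(1)2})/4$.
This agrees with the parameter of \cite{KS} for axial couplings,
and it fixes the resonant production rate in general.
With $\psi_1=\sqrt2\cos\pi\xi$ we have $f\le1$ and $\kappa_a^{(1)}=\sqrt2\,\pi\int h_a\sin\pi\xi\,d\xi$.
Since $\int\Theta\sin\pi\xi\,d\xi=\sin\pi\xi_*/[\pi^2\xi_*(1-\xi_*)]$, Eq.(\ref{eq:triangle}) gives
\begin{equation}
 \kappa_L^{(1)}\ge\sqrt2\,(1-\varepsilon)\frac{\sin\pi\xi_*}{\pi\xi_*},\qquad
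 -\kappa_R^{(1)}\ge\sqrt2\,(1-\varepsilon)\frac{\sin\pi\xi_*}{\pi(1-\xi_*)} .
\end{equation}
In terms of $\zeta=2\xi_*-1$ this implies
\begin{equation}
 f^2\ge\frac{4(1-\varepsilon)^2}{\pi^2}\,(1+\zeta^2)\left[\frac{\cos(\pi\zeta/2)}{1-\zeta^2}\right]^2 .
\end{equation}
The remaining minimization is familiar from quantum phase estimation \cite{BHMT}.
The bracket equals $\prod_{j\ge1}[1-\zeta^2/(2j+1)^2]\ge1-(\pi^2/8-1)\zeta^2\ge1-\zeta^2/4$,
and $(1+\zeta^2)(1-\zeta^2/2)\ge1$ for $|\zeta|\le1$.
Hence
\begin{equation}
 \frac{2}{\pi}(1-\varepsilon)\le f\le1 .
 \label{eq:f}
\end{equation}
For light quarks the range $f<0.63$ is thus not realized by any bulk mass of definite sign.
The first KK gluon is produced at a rate at least $8/\pi^2\simeq0.81$ times that of an axigluon
with the same mass and coupling $g_s$.
We do not turn Eq.(\ref{eq:universal}) into a mass limit.
For the least favorable profiles the corresponding scale lies inside the measured range of $M_{jj}$,
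where Eq.(\ref{eq:f}) and a resonance search are the appropriate tools.

If $M$ changes sign $N$ times in flat space, the tower is suppressed by at most a power of $N$.
Now $\rho_L$ has $N+1$ monotonic pieces.
We cut each piece at the point which separates $\rho_L\ge\varepsilon$ from $\rho_L\le\varepsilon$,
allowing this point to be an endpoint.
This divides the interval into $N$ interior cells and two boundary cells.
Throughout each cell one of the two densities is at most $\varepsilon$, so the corresponding $h_a$ has slope at most $-(1-\varepsilon)$.
An interior cell of length $\ell$ then contributes at least $(1-\varepsilon)^2\,2(\ell/2)^3/3$ to $C_{LL}+C_{RR}$.
A boundary cell contributes at least $(1-\varepsilon)^2\ell^3/3$, because $h_a$ vanishes at the boundary.
We have $2N+2$ cubes of lengths which sum to one, and their sum is at least $(2N+2)^{-2}$.
Since $\hat K\ge\frac58(C_{LL}+C_{RR})$, we find
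\begin{equation}
 \hat K\ge\frac{5\,(1-\varepsilon)^2}{96\,(N+1)^2}.
 \label{eq:nodes}
\end{equation}

To see how sharp these bounds are, consider
\begin{equation}
 \rho_{L,R}=1\pm\sqrt{1-\varepsilon^2}\;{\rm sgn}\cos[(N+1)\pi\xi].
\end{equation}
This is a limit of smooth profiles with $M$ concentrated at the jumps.
It has $\hat K=5(1-\varepsilon^2)/[48(N+1)^2]$, so Eq.(\ref{eq:nodes}) is within a factor of two of the best possible bound as $\varepsilon\to0$.
For $N=0$ it has $f=(2/\pi)\sqrt{1-\varepsilon^2}$.
The constants $2/\pi$ and $5/48$ are therefore optimal.
For $N\ge1$ it has $f=0$, so the sign condition cannot be dropped from Eq.(\ref{eq:f}).

The effect of the tower is much larger in the Randall-Sundrum space \cite{RS}, where $\Omega=1/(1+kz)$.
Let $z_L=1+kL$ and $V=\ln z_L$.
Dropping corrections which vanish as powers of $1/z_L$, we have
\begin{equation}
 w=\frac{1}{V\xi},\qquad F_0=1+\frac{\ln\xi}{V},\qquad m_1\ge\frac{2.4}{L},
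\end{equation}
where 2.4 approximates the first zero of the Bessel function $J_0$ from below.
For a bulk mass of definite sign, one chirality has an increasing density.
Its distribution function obeys $F\le\xi^p\le F_0$ with $p=1$.
For the usual constant bulk mass $ck$ we have $F=\xi^p$ with $p=1+2|c|$.
By Eq.(\ref{eq:C}), the diagonal coefficient $C_{\rm IR}$ of this chirality satisfies
\begin{equation}
 C_{\rm IR}\ge\int V\xi\left(1-\xi^p+\frac{\ln\xi}{V}\right)^2d\xi
 =V I(p)-\frac12+\frac{2}{(p+2)^2}+\frac1{4V},
 \label{eq:CIR}
\end{equation}
where $I(p)=p^2/[2(p+1)(p+2)]$.
Any density has $-F_0\le h_a\le1-F_0$.
For any two densities this gives
\begin{equation}
 C_{ab}\ge-\int\frac{F_0(1-F_0)}{w}\,d\xi\ge\int\xi\ln\xi\,d\xi=-\frac14 .
 \label{eq:cross}
\end{equation}
Therefore, whatever the profile of the other chirality may be,
\begin{equation}
 \hat K\ge VI(p)+\frac{2}{(p+2)^2}-\frac{11}{16}.
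 \label{eq:warpedK}
\end{equation}
In particular $\hat K\ge V/12-0.47$ for every bulk mass of definite sign.

In the GUT-inspired model \cite{GUTinspired} the up quark belongs to one SO$(5)$ spinor,
and the left-handed doublet has the increasing density \cite{Funatsu}.
The right-handed down quark mixes with other fields, but this does not matter here.
Equation (\ref{eq:warpedK}) holds for $dd$ scattering as well,
and Eq.(\ref{eq:cross}) gives $\hat K_{ud}\ge\frac32C_{\rm IR}-\frac9{16}>0$.
The reference point has $V=26.7$ and $c\simeq-0.86$ \cite{Funatsu,Wmass},
for which $C_{\rm IR}=5.22$ and $\hat K\ge5.0$.
As a check, the first KK $W$ boson has nearly the same wave function as the first KK gluon.
Its tabulated coupling $\kappa=5.56$ and mass $m_1=10.2$ TeV at $m_{\rm KK}=13$ TeV \cite{Funatsu}
give $\kappa^2/(m_1L)^2=5.09$, just below our full sum.

We can also cover the whole parameter range of this model.
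Equation (\ref{eq:yukawa}) gives $Y^2\le V/2$, so the top quark mass requires $V\gtrsim4m_t^2/m_W^2\simeq18$ at tree level.
This agrees with the condition $z_L\gtrsim10^{8.1}$ of \cite{Funatsu}.
For a light quark the same equation gives
\begin{equation}
 Y^2=\frac V2\,p(p-2)\,e^{-(p-2)V}.
\end{equation}
The Yukawa coupling decreases with $|c|$, and at $p=2+18/V$ it still exceeds $5\times10^{-4}$.
The up quark is lighter than this, so we may use Eq.(\ref{eq:warpedK}) with $p=2+18/V\le3$.
The function $I$ is concave on $[2,3]$, with $I(2)=1/6$ and $I(3)=9/40$.
Hence $VI(p)\ge V/6+1.05$, and
\begin{equation}
 \hat K\ge\frac V6+0.44 .
\end{equation}
Equation (\ref{eq:master}) with $r=0$ becomes $m_{\rm KK}^2>(48.7\,V+86)\ {\rm TeV}^2$.
Using the relation $m_W\simeq m_{\rm KK}\sin\theta_H/(\pi\sqrt V)$ of the model, we find for all $V\ge18$
\begin{equation}
 m_{\rm KK}\gtrsim31\ {\rm TeV},\qquad \theta_H\lesssim0.037 .
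 \label{eq:warpedlimit}
\end{equation}
Table \ref{tab:limits} collects the limits.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
 Model & $\hat K+r\hat K_{ud}$ & $m_{\rm KK}$ [TeV] & $m_1$ [TeV]\\ \hline\hline
 Flat benchmark, $r=0$ & 0.44 & 10 & 10\\
 Flat benchmark, $r=0.4$ & 0.73 & 13.8 & 13.8\\ \hline
 Warped, any $M$ of definite sign, $V=26.7$ & $\ge1.75$ & 21 & 16\\
 GUT-inspired, all $V\ge18$ & $\ge3.44$ & 31 & 23\\
 GUT-inspired, $V=26.7$ & $\ge5.0$ & 37 & 28\\ \hline
\end{tabular}
\end{center}
\caption{Lower limits on the KK scale and on the first KK gluon mass from Eq.(\ref{eq:master}).
The warped entries use $r=0$.}
\label{tab:limits}
\end{table}

The reinterpretation is especially direct in this model.
The left-handed term dominates and $\hat s\ll m_1^2$ near the limit,
so the $uu$ amplitude is essentially that of the template, including the quadratic term.
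The change of weight considered above moves Eq.(\ref{eq:warpedlimit}) by less than 2\%,
and a 30\% loss of signal would leave $m_{\rm KK}\gtrsim25$ TeV.
The reference point with $m_{\rm KK}=13$ TeV corresponds to $\Lambda\lesssim14$ TeV.
It is therefore also in conflict with the independent ATLAS limit $\Lambda>21.8$ TeV \cite{ATLAS}.
As in \cite{Funatsu}, the KK bosons are strongly coupled and are treated at tree level.
We have not computed the five-dimensional loop corrections.

\section{Summary}
\label{sec:summary}

We have studied the KK gluon tower of five-dimensional GHU models in quark-quark scattering.
Its interference with QCD is governed by one combination $K$, to which every mode contributes with the same sign.
A small Yukawa coupling generated by a bulk mass bounds this combination from below.
For a bulk mass of definite sign in flat space and a light quark,
we proved the optimal bounds $f\ge2/\pi$ and $K(0)\ge5L^2/48$.
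We extended the bound on $K$ to an arbitrary warp factor, and in flat space to bulk masses which change sign.

A leading-order reinterpretation of the CMS limit gives $m_1\gtrsim10$ TeV in the benchmark model of \cite{KS},
and about 14 TeV with an illustrative $ud$ luminosity.
For the GUT-inspired warped model it gives $m_{\rm KK}\gtrsim31$ TeV and $\theta_H\lesssim0.037$.
This excludes the range from 13 to 20 TeV studied in \cite{Wmass},
and exceeds the 22 TeV reach projected for Drell-Yan processes at the High Luminosity LHC.

The limits do not apply to models without bulk gluons or with large boundary kinetic terms.
Nor do they apply when boundary mixing places both chiralities of the light quarks near the ultraviolet boundary,
as in \cite{ACP}.
A fit of Eqs.(\ref{eq:uu}) and (\ref{eq:ud}) to the measured distributions, with QCD corrections,
would replace our approximate limits by precise confidence levels.
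Combined with Eq.(\ref{eq:f}), it would also give one mass limit for all flat models with a bulk mass of definite sign.

\end{document}
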